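\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{ques}[theo]{Question}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheoremstyle{numpar}{11pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{numpar}
\newtheorem{pp}[theo]{}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Optimal answers to a decomposition question on tori]{Optimal answers to the decomposition question on tori of Colliot-Th\'el\`ene and Sansuc}
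\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a finite place of a global field $K$. For a $K$-torus $T$, we study the quotient of $T(K_v)$ by the product of $T(K)$ and the maximal compact subgroup. For all $K$ and $v$, the least dimension in which this quotient can be non-trivial is $4$. More generally, we find for each prime $\ell$ the least dimension in which it can have $\ell$-torsion. We also characterize the splitting fields that force it to vanish, and we show that every finite abelian group occurs. The last two results have analogues for semisimple groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We are concerned with a question of Bruhat and Tits, recorded by Colliot-Th\'el\`ene and Sansuc.

\begin{ques}[{\cite[Remark 8.3]{CTS}}]\label{Q}
Given a torus $T$ over a global field $K$ and a finite place $v$, is $T(K_v)$ generated by $T(K)$ together with its maximal compact subgroup?
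\end{ques}

\begin{pp}[Context]
The answer is positive for unramified tori \cite[Proposition 8.1]{CTS}. Colliot-Th\'el\`ene and Suresh found further positive cases, including that of a totally ramified splitting field \cite[Proposition 2.1]{CTSu}. They also disproved the variant with several places and a local variant involving $R$-equivalence. Their example over $\FF_q(t)$, with $q\equiv1\pmod 4$, has dimension $4$ (see also \cite[\S1.2]{Oki}).

Oki \cite[\S1.2]{Oki} answered Question~\ref{Q} negatively over $\QQ$ at every prime $p$. His tori come from CM fields, and the smallest have dimension $5$ for $p=2$ and $17$ for odd $p$. Zidani \cite{Zi} related the problem to weak approximation when the wild inertia is cyclic, and derived a general recipe for counterexamples. He obtained tori and semisimple groups with defect $\ZZ/2\ZZ$ over $\QQ$ at $3$, and over $\FF_p(t)$ at infinity for $p\equiv3\pmod4$ \cite[Propositions 14 and 16]{Zi}.

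Here we determine, at every finite place of every global field, the dimensions and the splitting fields for which the decomposition can fail, and the groups that can occur as its defect.
\end{pp}

\begin{pp}[The Kottwitz morphism and the two defects]\label{Kott}
Let $k$ be a non-archimedean local field, with inertia group $I$ and Frobenius $\sigma\in\Gal(k^\unr/k)=\widehat\ZZ$. Let $G$ be a connected reductive $k$-group with algebraic fundamental group $\pi_1(G)$. For a torus $T$, this is the cocharacter lattice $T_*$. Kottwitz \cite[Section 7]{Ko} constructed a functorial, Galois-equivariant surjection $\kappa_G\colon G(k^\unr)\to\pi_1(G)_I$. We use the following facts.
\begin{itemize}
\item The induced map $G(k)\to(\pi_1(G)_I)^\sigma$ is onto \cite[Corollary 11.7.6]{KP}.
\item Its kernel $G(k)^0$ is open. Write $G(k)^1$ for the preimage of the torsion subgroup. For a torus, $T(k)^1$ is the maximal compact subgroup \cite[\S\S11.1, 11.5]{KP}.
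\item For a torus, $H^1(k^\unr,T)=0$ and $H^1(\widehat\ZZ,\ker\kappa_T)=0$ \cite[Theorem 2.3.3, Lemma 11.7.1]{KP}.
\end{itemize}
Now let $G$ be a reductive group over a global field $K$, and $\Sigma$ a finite set of finite places. For $j=0,1$, put
$$A^j_\Sigma(G)=\mathrm{coker}\Big(G(K)\to\prod_{v\in\Sigma}G(K_v)/G(K_v)^j\Big).$$
Thus $A^1_\Sigma(G)$ is a quotient of $A^0_\Sigma(G)$. Question~\ref{Q} asks whether $A^1_v(T)=0$. The variant with $A^0$ is considered in \cite{Oki} and \cite{Zi}.
\end{pp}

Let $q$ be the order of the residue field at $v$, and let $\ell$ be a prime. Let $m(\ell,v)$ be the order of $q$ in $\FF_\ell^\times$ if $\ell\nmid q$, and put $m(\ell,v)=1$ if $\ell\mid q$.

\begin{theo}\label{ThDim}
For every global field $K$, every finite place $v$ and every prime $\ell$, the least dimension of a $K$-torus $T$ such that $A^1_v(T)$ has an element of order $\ell$ is
$$d(\ell,v)=1+(\ell-1)\max\{3,\,m(\ell,v)\}.$$
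In particular, for all $K$ and $v$, the least dimension of a counterexample to Question~\ref{Q} is $4$.
\end{theo}

We say that a reductive $K$-group is \emph{split by} $L$ if one of its maximal $K$-tori is.

\begin{theo}\label{ThCrit}
Let $L/K$ be a finite Galois extension of global fields and $\Sigma$ a finite set of finite places of $K$. The following are equivalent.
\begin{enumerate}
\item[(i)] $A^1_\Sigma(T)=0$ for every $K$-torus $T$ split by $L$.
\item[(ii)] $A^0_\Sigma(G)=0$ for every semisimple $K$-group $G$ split by $L$.
\item[(iii)] $A^0_\Sigma(G)=0$ for every reductive $K$-group $G$ split by $L$.
\item[(iv)] Every Sylow subgroup of a decomposition group above $\Sigma$ lies in the inertia group of some place of $L$ above $\Sigma$, or in the decomposition group of some place of $L$ not above $\Sigma$.
\end{enumerate}
\end{theo}

For $\Sigma=\{v\}$, condition (iv) says that for each prime $\ell$ dividing the residue degree of $L/K$ at $v$, a Sylow $\ell$-subgroup of the decomposition group fixes a place of $L$ not above $v$.

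\begin{theo}\label{ThAll}
Let $K$ be a global field, $v$ a finite place and $A$ a finite abelian group. There are a $K$-torus $T$ and a semisimple $K$-group $G$ with $A^1_v(T)=A^0_v(T)\cong A^0_v(G)\cong A$.
\end{theo}

We make no claim of minimality for the dimensions in Theorem~\ref{ThAll}.

\begin{pp}[Strategy and outline]
In Section~\ref{SecFormula} we express both defects through group homology, with no hypothesis on ramification. We start from Borovoi's computation of the defect of weak approximation \cite{Bo}, which extends that of Sansuc \cite{Sa}. As in \cite{Zi}, we apply the Kottwitz morphism to a resolution of $G$. In Section~\ref{SecFields} we evaluate the formula on one well-chosen lattice and deduce Theorems~\ref{ThCrit} and~\ref{ThAll}.

The lower bound in Theorem~\ref{ThDim} is proved in Section~\ref{SecLower}, and tori attaining it are built in Section~\ref{SecEx}. The difficulty there is to confine the obstruction to the single place $v$ without raising the dimension. Roots of unity in $K$ and the special case of the Grunwald--Wang theorem both interfere. We get around them by letting the global Galois group be larger than the local one.
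\end{pp}

\section*{Notations}

Throughout, $K$ is a global field and reductive groups are connected.
\begin{itemize}
\item $\Gc_K$ is the absolute Galois group of $K$, and $\Gc_u\subset\Gc_K$ is a decomposition group at the place $u$.
\item For a finite Galois extension $L/K$ with group $\Gamma$, we write $D_u\subset\Gamma$ for the image of $\Gc_u$, $I_u$ for its inertia subgroup, and $L_u$ for the corresponding completion. By Chebotarev's theorem, each cyclic subgroup of $\Gamma$ is conjugate to $D_u$ for infinitely many $u$.
\item Characters $\chi\colon\Gc_K\to\ZZ/n$ are identified with id\`ele class characters, with components $\chi_u$. Thus $\sum_u\chi_u(b)=0$ for $b\in K^\times$.
\item For a finite group $\Delta$ with augmentation ideal $J$, we have $H_1(\Delta,X)=\ker(J\otimes_{\ZZ[\Delta]}X\to X)$. If $g_1,\dots,g_r$ generate $\Delta$, its elements are the \emph{cycles} $\sum(g_i-1)\otimes x_i$ with $\sum(g_i-1)x_i=0$. Its $\ell$-primary part is the image of the homology of a Sylow $\ell$-subgroup.
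\end{itemize}
We use two classical theorems.
\begin{itemize}
\item[(GW)] Let $n\ge1$ and let $2^s$ be the largest power of $2$ dividing $n$. Suppose that $K$ is a function field or that $K(\mu_{2^s})/K$ is cyclic, which holds if $8\nmid n$. Then characters $\Gc_u\to\ZZ/n$ given at finitely many places come from a character $\Gc_K\to\ZZ/n$ \cite[Chapter X]{AT}.
\item[(TN)] For a torus $T$ split by $L_u$, there are functorial isomorphisms $\widehat H^{i}(D_u,T_*)\cong\widehat H^{i+2}(D_u,T(L_u))$. For $i=-2$ and $T=\GG_m$, this is the reciprocity isomorphism \cite{Ta}.
\end{itemize}

\section{The Kottwitz morphism and a formula for the defects}\label{SecFormula}

Let $G$ be a reductive $K$-group split by a finite Galois extension $L/K$ with group $\Gamma$, and put $M=\pi_1(G)$. For a subgroup $\Delta\subset\Gamma$, let $h(\Delta)$ be the image of $H_1(\Delta,M)$ in the finite group $H_1(\Gamma,M)$. It depends only on the conjugacy class of $\Delta$.

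\begin{pp}[The defect of weak approximation]\label{WA}
By \cite[Proposition 2.10]{Bo}, there is a central extension $1\to B\to G'\to G\to1$ in which $B$ is a torus, $G'$ has simply connected derived group, and $Q=\pi_1(G')$ is a free $\ZZ[\Gamma]$-module. Put $Y=B_*$. The exact sequence $0\to Y\to Q\to M\to0$ identifies $H_1(\Delta,M)$ with $(Y_\Delta)_\tors=\widehat H^{-1}(\Delta,Y)$. For $v\in\Sigma$, the connecting map and (TN) give a homomorphism
$$\delta_v\colon G(K_v)\to H^1(K_v,B)\cong(Y_{D_v})_\tors=H_1(D_v,M).$$
It is onto because $H^1(K_v,G')=1$ \cite[Proposition 2.5]{Bo}. By \cite[Theorems 2.12 and 3.4]{Bo}, the sum of the corestrictions of the $\delta_v$ induces an isomorphism
\begin{equation}\label{EqWA}
\Big(\prod_{v\in\Sigma}G(K_v)\Big)\Big/\,\overline{G(K)}\ \cong\ \sum_{u}h(D_u)\Big/\sum_{u\notin\Sigma}h(D_u).
\end{equation}
\end{pp}

\begin{pp}[Two local subgroups]
Fix $v\in\Sigma$ and write $k=K_v$, $D=D_v$, $I=I_v$. Let $N$ be the norm of the cyclic group $D/I=\langle\sigma\rangle$. There is an exact sequence
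$$H_1(I,M)\to H_1(D,M)\xrightarrow{\ r\ }H_1(D/I,M_I)=(M_I)^\sigma/NM_I\to0.$$
Put $U_v^0=\ker r$. Let $U_v^1$ consist of the classes whose image under $r$ is represented by a torsion element of $(M_I)^\sigma$. Let $h_v^j$ be the image of $U_v^j$ in $H_1(\Gamma,M)$. In particular $h_v^0=h(I_v)$.
\end{pp}

\begin{lemm}\label{Local}
For $j=0,1$, we have $\delta_v(G(k)^j)=U_v^j$.
\end{lemm}

\begin{proof}
By \S\ref{Kott}, the map $\kappa_B$ induces an injection
$$\vartheta\colon H^1(k,B)=H^1(\widehat\ZZ,B(k^\unr))\hookrightarrow H^1(\widehat\ZZ,Y_I)=(Y_D)_\tors,$$
where the last identification evaluates cocycles at $\sigma$. Composing with (TN), we get an automorphism of the finite group $(Y_D)_\tors$ which is natural in the $D$-lattice $Y$. For the lattice $Y_0=\ZZ[D]/(\sum_{g\in D}g)$, this group is $\ZZ/|D|$, so the automorphism is multiplication by an integer $c$ prime to $|D|$. Any element of $(Y_D)_\tors$ is represented by a vector of norm zero, and so is the image of $1$ under some map $Y_0\to Y$. Hence the automorphism is multiplication by $c$ for every $Y$. It preserves all subgroups, so in proving the lemma we may define $\delta_v$ by means of $\vartheta$.

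Put $\overline Y=Y_I/\tors$. The sequence $0\to\overline Y\to Q_I\to M_I\to0$ is exact, and $Q_I$ is free over $\ZZ[D/I]$. Thus $H_1(D/I,M_I)=(\overline Y_{D/I})_\tors$. Under this identification, $r$ is induced by $Y\to\overline Y$, and the class of $x\in(M_I)^\sigma$ is that of $(\sigma-1)\tilde x$, where $\tilde x\in Q_I$ lifts $x$.

Let $g\in G(k)$, and lift it to $g'\in G'(k^\unr)$. Then $\delta_v(g)$ is the class of $\kappa_B(g'^{-1}\sigma(g'))\in Y_I$. The image of this element in $Q_I$ is $(\sigma-1)\kappa_{G'}(g')$. Therefore
$$r(\delta_v(g))=\kappa_G(g)\bmod NM_I,$$
and $\delta_v(G(k)^j)\subset U_v^j$.

Conversely, write an element of $U_v^j$ as $\delta_v(g)$. Then $\kappa_G(g)=x+Ny$, where $x=0$ if $j=0$ and $x$ is torsion if $j=1$. Lift $y$ to $\tilde y\in Q_I$ and choose $g''\in G'(k)$ with $\kappa_{G'}(g'')=N\tilde y$. Dividing $g$ by the image of $g''$ leaves $\delta_v(g)$ unchanged and brings $g$ into $G(k)^j$.
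\end{proof}

\begin{prop}\label{Formula}
For $j=0,1$, the maps $\delta_v$ induce an isomorphism
$$A^j_\Sigma(G)\ \cong\ \sum_u h(D_u)\Big/\Big(\sum_{v\in\Sigma}h_v^j+\sum_{u\notin\Sigma}h(D_u)\Big).$$
\end{prop}

\begin{proof}
The subgroup $\prod_{v\in\Sigma}G(K_v)^j$ is open and normal, so its products with $G(K)$ and with $\overline{G(K)}$ coincide. Now combine \eqref{EqWA} and Lemma~\ref{Local}.
\end{proof}

\begin{rema}
If the Sylow subgroups of every $I_v$, $v\in\Sigma$, are cyclic, the terms $h(I_v)$ are redundant by Chebotarev's theorem. Then $A^0_\Sigma(G)$ is the whole defect of weak approximation, which is \cite[Proposition 9]{Zi}.
\end{rema}

\section{Splitting fields and realization of all defects}\label{SecFields}

In this section we prove Theorems~\ref{ThCrit} and~\ref{ThAll}. A torus $T$ split by $L$ is \emph{coflasque} if $(T_*)_\Delta$ is torsion-free for every subgroup $\Delta\subset\Gamma$. Products of coflasque tori are coflasque. So are their Weil restrictions along finite separable extensions, by Mackey's formula and Shapiro's lemma. Note also that
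\begin{equation}\label{EqWeil}
A^1_\Sigma(R_{K'/K}T')=A^1_{\Sigma'}(T')
\end{equation}
for any $K'$-torus $T'$, where $\Sigma'$ is the set of places of $K'$ above $\Sigma$. This is clear from the description by maximal compact subgroups.

The passage to semisimple groups below is a variant of a construction of Serre, also used in \cite[Proposition 12]{Zi}.

\begin{lemm}\label{SS}
Let $T$ be a coflasque $K$-torus split by $L$. There is a semisimple $K$-group $G$ split by $L$ such that $A^1_\Sigma(T)=A^0_\Sigma(T)\cong A^0_\Sigma(G)$.
\end{lemm}

\begin{proof}
Put $X=T_*$. Since $X_{I_v}$ is torsion-free, $T(K_v)^0=T(K_v)^1$ for all $v\in\Sigma$.

Let $n=|\Gamma|$ and $M=X/nX$. For every $\Delta\subset\Gamma$, the group $H_1(\Delta,X)$ is killed by $n$ and $X_\Delta$ has no torsion. Hence $H_1(\Delta,X)\to H_1(\Delta,M)$ is an isomorphism. The module $M$ embeds in $(\ZZ/n)[\Gamma]^{\dim T}$, which is the fundamental group of $(R_{L/K}\mathrm{PGL}_n)^{\dim T}$. Let $G$ be the central cover of this group with $\pi_1(G)=M$. Proposition~\ref{Formula} with $j=0$ gives the same group for $T$ and for $G$.
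\end{proof}

\begin{lemm}\label{Test}
There is a coflasque $K$-torus $T_{L/K}$ split by $L$ such that $A^1_\Sigma(T_{L/K})$ is cyclic of order
$$\frac{\lcm\{|D_u| : u\text{ a place of }K\}}{\lcm\big(\{|I_v| : v\in\Sigma\}\cup\{|D_u| : u\notin\Sigma\}\big)}.$$
\end{lemm}

\begin{proof}
Dualizing the beginning of a free resolution of $\ZZ$ gives an exact sequence of $\Gamma$-lattices $0\to\ZZ\to F_0\to F_1\to X\to0$, with $F_0$ and $F_1$ free over $\ZZ[\Gamma]$. Let $T_{L/K}$ have cocharacter lattice $X$. We have isomorphisms $\widehat H^i(\Delta,X)\cong\widehat H^{i+2}(\Delta,\ZZ)$, compatible with corestriction.

For $i=-1$ they give $(X_\Delta)_\tors=H^1(\Delta,\ZZ)=0$, so the torus is coflasque and $A^1_\Sigma=A^0_\Sigma$. For $i=-2$ they give $H_1(\Delta,X)=\ZZ/|\Delta|$, and corestriction to $\Gamma$ is multiplication by $[\Gamma:\Delta]$. Hence $h(\Delta)$ is the subgroup of order $|\Delta|$ of $\ZZ/|\Gamma|$. Apply Proposition~\ref{Formula}.
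\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThCrit}]
The group $h(D_v)$ is the sum of the $h(P)$ over the Sylow subgroups $P$ of $D_v$. So (iv) implies (iii) by Proposition~\ref{Formula}. Clearly (iii) implies (i) and (ii).

Suppose that a Sylow subgroup $P\subset D_v$, with $v\in\Sigma$, violates (iv). Put $K'=L^P$ and apply Lemma~\ref{Test} to $L/K'$ and $\Sigma'$. The numerator is $|P|$. All the groups in the denominator are proper subgroups of $P$. Since $|P|$ is a prime power, the denominator is smaller than $|P|$. By \eqref{EqWeil}, the torus $T=R_{K'/K}T_{L/K'}$ has $A^1_\Sigma(T)\neq0$. It is coflasque and split by $L$. So (i) fails, and (ii) fails by Lemma~\ref{SS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThAll}]
By Lemma~\ref{SS} it suffices to find a coflasque torus with $A^1_v(T)\cong A$. Taking products, we may assume that $A=\ZZ/n$, where $n$ is a power of a prime $\ell$.

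Put $K_0=K(\mu_n)$ if $\ell\neq\mathrm{char}\,K$, and $K_0=K$ otherwise. Let $w$ be a place of $K_0$ above $v$. The field $K_{0,w}$ has a totally ramified cyclic extension of degree $n$, by Kummer theory or Artin--Schreier--Witt theory. By (GW) there are characters $\chi_1,\chi_2\colon\Gc_{K_0}\to\ZZ/n$ such that $\chi_1$ is onto on the inertia group at $w$, while $\chi_2$ is unramified of order $n$ at all places above $v$. Let $L_0/K_0$ be the extension cut out by $(\chi_1,\chi_2)$. Its decomposition group at $w$ is $(\ZZ/n)^2$, and its inertia groups above $v$ have order dividing $n$.

Let $S$ be the set of finite places of $K_0$ that ramify in $L_0$ and do not lie above $v$. By weak approximation and Krasner's lemma, some monic separable polynomial of degree $n^2$ over $K_0$ splits over $K_{0,w}$ and defines the algebra $L_0\otimes_{K_0}K_{0,u}$ at each $u\in S$. Let $K'/K_0$ be generated by one of its roots, and put $L=L_0K'$.

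Then $w$ splits completely in $K'$, and the places of $K'$ above $S$ split completely in $L$. So $L/K'$ has group $(\ZZ/n)^2$, and this is the decomposition group at a place above $v$. The inertia groups above $v$ have order dividing $n$. All decomposition groups away from $v$ are cyclic, and some have order $n$. By Lemma~\ref{Test} and \eqref{EqWeil}, the torus $R_{K'/K}T_{L/K'}$ has cyclic defect of order $n^2/n=n$.
\end{proof}

\section{A lower bound for the dimension}\label{SecLower}

We now prove one half of Theorem~\ref{ThDim}. The argument allows several places.

\begin{prop}\label{Lower}
Let $T$ be a $K$-torus such that $\ell$ divides $|A^1_\Sigma(T)|$. Then $\dim T\ge d(\ell,v)$ for some $v\in\Sigma$.
\end{prop}

\begin{proof}
Let $L$ be the minimal splitting field, so that $\Gamma$ acts faithfully on $X=T_*$. Choose $v\in\Sigma$ such that the image of $T(K_v)$ in $A^1_\Sigma(T)$ has order divisible by $\ell$. Write $D=D_v$, $I=I_v$ and $m=m(\ell,v)$, and let $P$ be a Sylow $\ell$-subgroup of $D$. By Proposition~\ref{Formula} and Chebotarev's theorem,
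\begin{equation}\label{EqCyc}
H_1(P,X)\text{ is not generated by classes coming from cyclic subgroups.}
\end{equation}
In particular $P$ is not cyclic.

Write $X\otimes\QQ=(X\otimes\QQ)^P\oplus V$ as a $P$-module, so that $P$ acts faithfully on $V$. Since $T(K_v)\ne T(K_v)^1$, we have $X^D\neq0$, and hence $\dim T\ge1+\dim V$. Suppose that $\dim V<(\ell-1)\max\{3,m\}$. We shall find $g_1,g_2$ with
\begin{equation}\label{EqTwo}
P=\langle g_1,g_2\rangle\quad\text{and}\quad(g_1-1)V\cap(g_2-1)V=0.
\end{equation}
This contradicts \eqref{EqCyc}: if $(g_1-1)x_1+(g_2-1)x_2=0$, then both terms vanish, so every cycle is a sum of cycles for $\langle g_1\rangle$ and $\langle g_2\rangle$.

If $\ell=2$, then $m=1$ and $\dim V\le2$. A non-cyclic finite subgroup of $\mathrm O(2)$ is generated by two reflections with distinct axes, which gives \eqref{EqTwo}.

Let $\ell$ be odd. Then $\dim V<\ell(\ell-1)$. An irreducible complex character of $P$ of degree greater than $1$ has degree at least $\ell$. It has at least $\ell-1$ Galois conjugates, because some element acts by a scalar of order $\ell$. A linear character of order at least $\ell^2$ has at least $\ell(\ell-1)$ conjugates. So neither kind occurs in $V$. Therefore $V=V_1\oplus\dots\oplus V_s$, where $s<\max\{3,m\}$ and $P$ acts on $V_i=\QQ(\zeta_\ell)$ through a character of order $\ell$. Let $P_i$ be the kernel of this character. Since $\bigcap P_i=1$, the group $P$ is elementary abelian.

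We claim that there are at most two distinct $P_i$. This is clear if $s\le2$. Otherwise $3\le s<m$, so $\ell\nmid q$. Then $P\cap I$ and $P/(P\cap I)$ are cyclic, so both have order $\ell$ and $P\cong\FF_\ell^2$. As $PI$ is normal in $D$, the Frattini argument gives $D=N_D(P)I$. Hence some lift $\phi$ of Frobenius normalizes $P$. It acts by $q$ on $P\cap I$, which injects into the tame inertia, and trivially on $P/(P\cap I)$. So every line of $P$ other than the two eigenlines has a $\phi$-orbit of length $m$. The set of lines $\{P_i\}$ is $\phi$-stable and has fewer than $m$ elements. This proves the claim.

Since $P$ is not cyclic and $\bigcap P_i=1$, there are exactly two distinct $P_i$. They have order $\ell$ and generate $P$. Let $g_1,g_2$ be generators of them. Each $V_i$ is fixed pointwise by $g_1$ or by $g_2$, so \eqref{EqTwo} holds.
\end{proof}

\section{Construction of examples of minimal dimension}\label{SecEx}

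Fix $K$, $v$ and $\ell$. We construct a $K$-torus $T$ of dimension $d(\ell,v)$ and a non-zero homomorphism $T(K_v)\to\ZZ/\ell$ that kills $T(K)$ and $T(K_v)^1$. Together with Proposition~\ref{Lower}, this proves Theorem~\ref{ThDim}. Auxiliary ramification is controlled by a lemma of a type familiar from the Scholz--Reichardt method.

\begin{lemm}\label{Char}
Let $E/K$ be a finite Galois extension, and $S$ a finite set of places containing the archimedean ones. Let $\chi_u\colon K_u^\times\to\ZZ/\ell$, for $u\in S$, be continuous characters such that
$$\sum_{u\in S}\chi_u(b)=0\quad\text{for all }b\in K^\times\cap E^{\times\ell}.$$
Then there is a character $\chi\colon\Gc_K\to\ZZ/\ell$ with these components such that every place outside $S$ at which $\chi$ ramifies splits completely in $E$.
\end{lemm}

\begin{proof}
Let $S'$ be the set of places outside $S$ that do not split completely in $E$, and let $C_K$ be the id\`ele class group. Consider the homomorphism of compact groups
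$$\prod_{u\in S}K_u^\times/K_u^{\times\ell}\times\prod_{u\in S'}\mathcal O_u^\times\longrightarrow C_K/C_K^\ell.$$
Characters of a closed subgroup of the target extend to the target. So it suffices to show that $\sum_{u\in S}\chi_u$ vanishes on the kernel.

An element of the kernel is represented by an id\`ele $by^\ell$, with $b\in K^\times$, whose components outside $S\cup S'$ are $1$. Thus $b$ is an $\ell$-th power at a set of places of $E$ of density $1$. It follows that $b\in E^{\times\ell}$. Indeed, otherwise $t^\ell-b$ is irreducible over $E$. If it is separable, it has no root at a set of places of positive density, by Chebotarev's theorem. If it is inseparable, it has no root in any completion, since completions are separable over $E$. The hypothesis now gives $\sum_{u\in S}\chi_u(by_u^\ell)=0$.
\end{proof}

\subsection{The case $\ell=2$}

\begin{pp}[Choice of three quadratic characters]\label{Quad}
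By (GW), choose $\eta\colon\Gc_K\to\ZZ/2$ ramified at $v$, and let $E$ be its quadratic field. Write $E=K(\sqrt b)$ if $\mathrm{char}\,K\neq2$, and put $b=1$ otherwise. Then $b$ generates $(K^\times\cap E^{\times2})/K^{\times2}$.

Let $u_0$ be a finite place inert in $E$. Let $S$ consist of $u_0$, the archimedean places and the places ramified in $E$. Let $\chi_v$ be the non-trivial unramified quadratic character. Choose a character $\chi_{u_0}$ with $\chi_{u_0}(b)=\chi_v(b)$. This is possible because $b$ is $1$ or is a non-square at $u_0$. Put $\chi_u=0$ at the other places of $S$. Lemma~\ref{Char} gives a global character $\chi$. Finally, choose $\theta\colon\Gc_K\to\ZZ/2$ with $\theta_v=0$ and $\theta_{u_0}=\chi_{u_0}$. Then
\begin{equation}\label{EqQuad}
\text{for every }u\neq v,\qquad\eta_u=0\quad\text{or}\quad\chi_u\in\{0,\eta_u,\theta_u\}.
\end{equation}
This is clear for $u\in S$. If $u\notin S$ and $\eta_u\neq0$, then $\chi_u$ and $\eta_u$ are both unramified, so $\chi_u\in\{0,\eta_u\}$.
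\end{pp}

\begin{pp}[The torus]
Let $E_0$, $E_1$ and $F$ be the quadratic \'etale algebras attached to $\theta$, $\theta+\eta$ and $\chi$. Inside $\GG_m\times R_{E_0/K}\GG_m\times R_{E_1/K}\GG_m\times R_{EF/K}\GG_m$, define
$$\widetilde T=\{(n,x,y,z) : n=N_{E_0/K}(x)=N_{E_1/K}(y)=N_{EF/E}(z)\}.$$
The map $n$ makes $\widetilde T$ an extension of $\GG_m$ by a product of three tori, of dimensions $1$, $1$ and $2$. So $\widetilde T$ is a torus of dimension $5$. Let $T$ be its quotient by the subtorus $\GG_m=\{(t^2,t,t,t)\}$.
\end{pp}

\begin{prop}\label{Four}
The torus $T$ has dimension $4$, and $A^1_v(T)$ surjects onto $\ZZ/2$.
\end{prop}

\begin{proof}
By Hilbert's Theorem 90, points of $T$ over any field lift to $\widetilde T$. So the parity of the valuation $v(n)$ defines a homomorphism $\varphi\colon T(K_v)\to\ZZ/2$.

\emph{It kills $T(K)$.} Take a $K$-point of $\widetilde T$. At every place $u$, the first two equations give $\theta_u(n)=\eta_u(n)=0$. If $\eta_u=0$, the third shows that $n$ is a norm from $F\otimes K_u$, so $\chi_u(n)=0$. By \eqref{EqQuad}, $\chi_u(n)=0$ for all $u\neq v$. Reciprocity gives $\chi_v(n)=0$, so $v(n)$ is even.

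\emph{It kills $T(K_v)^1$.} Since $\theta_v=0$, over $K_v$ we can write $x=(x_1,x_2)$ and $n=x_1x_2$. The character $x_1/x_2$ descends to $T_{K_v}$, so it takes unit values on $T(K_v)^1$. Moreover $v(n)\equiv v(x_1/x_2)\pmod2$.

\emph{It is non-zero.} The algebra $E_1\otimes K_v$ is isomorphic to the ramified quadratic extension $E_v$. Let $y$ be a uniformizer of it and $n$ its norm, so that $v(n)=1$. Put $x=(n,1)$. The element $n$ has valuation $2$ in $E_v$, so it is the norm of some $z$ in the unramified quadratic extension $E_vF_v$ of $E_v$. Then $\varphi(n,x,y,z)=1$.
\end{proof}

\begin{rema}
Take $K=\QQ$, $v=2$, $E=\QQ(i)$, $F=\QQ(\sqrt5)$ and $\theta=0$. The conditions at $v$ and \eqref{EqQuad} hold, and $T$ is the four-dimensional torus
$$a^2+b^2=\alpha^2-5\beta^2\neq0\qquad(a,b\in\QQ,\ \ \alpha,\beta\in\QQ(i)).$$
The $2$-adic valuation of $a^2+b^2$ is even on $T(\QQ)$ and zero on $T(\QQ_2)^1$, but it takes the value $1$ on $T(\QQ_2)$. The reciprocity argument is akin to the classical one for biquadratic norms in \cite[Exercise 5]{CF}.
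\end{rema}

\subsection{The case of an odd prime}

Let $\ell$ be odd and $m=m(\ell,v)$. We glue together at least three cyclotomic representations of $(\ZZ/\ell)^2$. Related configurations give Brauer obstructions on multinorm tori \cite{BP}.

\begin{pp}[A finite group]\label{Group}
Let $\Phi\subset\FF_\ell^\times$ be the subgroup of order $\max\{2,m\}$. We define a set $Z\subset\FF_\ell$ with $\max\{3,m\}$ elements and a group $H\supset\Phi$ of order prime to $\ell$, in three cases.
\begin{enumerate}
\item[(a)] If $m\le2$, put $Z=\{-1,0,1\}$ and $H=\Phi$.
\item[(b)] If $m\ge3$, and $8\nmid m$ or $K$ is a function field, put $Z=\Phi$ and $H=\Phi$.
\item[(c)] If $8\mid m$ and $K$ is a number field, put $Z=\Phi$ and let $H=\Phi\rtimes\langle\iota\rangle$ be dihedral of order $2m$.
\end{enumerate}
The group $H$ acts on functions on $Z$ by $(af)(z)=f(az)$ for $a\in\Phi$, and $(\iota f)(z)=f(z^{-1})$.

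Let $\one$ and $\zz$ be the functions $z\mapsto1$ and $z\mapsto z$ in $\FF_\ell^Z$. Put $V=\FF_\ell\zz$ in cases (a) and (b), and $V=\FF_\ell\zz\oplus\FF_\ell\zz^{-1}$ in case (c). Put
$$P=\FF_\ell\one\oplus V,\qquad\Gamma_0=P\rtimes H=\FF_\ell\times(V\rtimes H),$$
and let $\pr\colon\Gamma_0\to\FF_\ell$ be the first projection.
\end{pp}

\begin{pp}[A Galois lattice]\label{Lattice}
Let $\zeta$ be a primitive $\ell$-th root of unity and $R=\ZZ[\zeta]$. Let $g\in P$ act on $x\in R^Z$ by $(gx)(z)=\zeta^{g(z)}x(z)$. Let $H$ act on $R^Z$ as in \S\ref{Group}, except that in case (a) the element $-1$ also changes the sign of $x(0)$. This defines an action of $\Gamma_0$. Write $x\mapsto\bar x\in\FF_\ell^Z$ for reduction modulo $\zeta-1$. The group $P$ acts trivially on this quotient of $R^Z$. In it we choose two vectors $e,e'$ and a subspace $W'$ containing $e'$:
\begin{enumerate}
\item[(a)] $e=(1,0,1)$, $e'=(-1,1,1)$ and $W'=\FF_\ell e'$, with coordinates in the order $z=-1,0,1$;
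\item[(b)] $e=\one$, $e'=\zz^{-1}$ and $W'=\FF_\ell e'$;
\item[(c)] $e=\one$, $e'=\zz^{-1}$ and $W'=V$.
\end{enumerate}
In each case $H$ fixes $e$ and preserves $W'$, and we have the pointwise identity $\zz e'=e$. Put $W=\FF_\ell e\oplus W'$. A non-zero element of $P$ or of $W$ has at most one zero on $Z$ in cases (a) and (b), and at most two in case (c). Since $|Z|\geq3$, and $|Z|\ge8$ in case (c),
\begin{equation}\label{EqProd}
\text{the pointwise product of non-zero elements of $P$ and $W$ is non-zero.}
\end{equation}
With the trivial action on $\ZZ$, define
$$X=\{(n,x)\in\ZZ\oplus R^Z : \bar x\in ne+W'\}.$$
This is a $\Gamma_0$-lattice of rank $1+(\ell-1)|Z|=d(\ell,v)$. Let $f\colon X\to\ZZ$ be the first coordinate. For a subgroup $\Delta\subset\Gamma_0$, consider
$$\alpha_\Delta\colon H_1(\Delta,X)\xrightarrow{\ f\ }H_1(\Delta,\ZZ)=\Delta^{\mathrm{ab}}\xrightarrow{\ \pr\ }\FF_\ell.$$
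It sends a cycle $\sum(g_i-1)\otimes(n_i,x_i)$ to $\sum n_i\,\pr(g_i)$.
\end{pp}

\begin{lemm}\label{Alpha}
The map $\alpha_\Delta$ is zero if $\Delta$ is cyclic or $\pr(\Delta)=0$. It is non-zero if $\Delta$ contains $\one$ and $\zz$.
\end{lemm}

\begin{proof}
The case $\pr(\Delta)=0$ is clear. If $\Delta$ is cyclic, we may pass to its Sylow $\ell$-subgroup and assume that it is generated by a non-zero $g\in P$. A cycle is then $(g-1)\otimes(n,x)$ with $x$ fixed by $g$. So $x(z)=0$ whenever $g(z)\neq0$. By \eqref{EqProd} we get $\bar x=0$, and hence $\ell\mid n$.

Now suppose that $\Delta$ contains $g_1=\one$ and $g_2=\zz$. Lift $e'$ to $x'\in R^Z$, and put
$$x(z)=\frac{\zeta^z-1}{\zeta-1}\,x'(z).$$
Then $\bar x=\zz e'=e$, so $(1,x)$ and $(0,x')$ lie in $X$. Also $(g_1-1)x=(g_2-1)x'$. Thus $(g_1-1)\otimes(1,x)-(g_2-1)\otimes(0,x')$ is a cycle, and $\alpha_\Delta$ sends it to $1$.
\end{proof}

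\begin{lemm}\label{Rho}
There is a continuous homomorphism $\rho\colon\Gc_K\to\Gamma_0$ such that:
\begin{enumerate}
\item[(i)] $\chi=\pr\circ\rho$ is unramified at $v$, and $\rho(\Gc_v)$ contains $\one$ and $\zz$;
\item[(ii)] for every $u\neq v$, the group $\rho(\Gc_u)$ is cyclic or lies in $\ker(\pr)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\omega\colon\Gc_v\to\Phi$ be the mod $\ell$ cyclotomic character if $\ell\nmid q$, and the trivial character if $\ell\mid q$. In both cases $\omega$ is unramified.

\medskip
\emph{Step 1. There is $\psi\colon\Gc_K\to H$ extending $\omega$ such that, if $\ell\neq\mathrm{char}\,K$, the $\Gc_K$-module $V$ has no subquotient isomorphic to $\mu_\ell$.}

In cases (a) and (b), apply (GW). If $\ell\neq\mathrm{char}\,K$, require in addition that $\psi$ be non-trivial at some finite place $u_0\neq v$ that splits completely in $K(\mu_\ell)$.

In case (c), let $2^s$ be the largest power of $2$ dividing $m$. The group $(\ZZ/2^s)^\times/\{\pm1\}$ is cyclic. Choose a finite place $u_0\neq v$, not above $2$, whose Frobenius generates the image of $\Gc_K$ in this group under the cyclotomic character. Choose a quadratic character $\epsilon$ which is trivial at $v$ and ramified at $u_0$. Let $\Phi_\epsilon$ be the group $\Phi$, with $\Gc_K$ acting by inversion through $\epsilon$.

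We claim that $H^1(K,\Phi_\epsilon)\to H^1(K_v,\Phi_\epsilon)$ is onto. By Poitou--Tate duality \cite[\S9.2]{NSW}, it suffices to prove the following for each primary component $\Lambda$ of the Cartier dual of $\Phi_\epsilon$: a class in $H^1(K,\Lambda)$ that vanishes at all $u\ne v$ is zero. By Chebotarev's theorem, such a class is inflated from the image $\Delta$ of $\Gc_K$ in $\mathrm{Aut}(\Lambda)$. Inflation is injective in degree $1$, so it is enough to find $u\neq v$ such that $\Gc_u$ surjects onto $\Delta$. For a component of odd order, $\Delta$ is cyclic and such a $u$ exists. For $\Lambda=\mu_{2^s}\otimes\epsilon$, take $u=u_0$: its inertia group has image $\{\pm1\}$, and its Frobenius generates $\Delta/\{\pm1\}$. This proves the claim.

As $\Gc_v$ acts trivially on $\Phi_\epsilon$, some cocycle $\Gc_K\to\Phi_\epsilon$ restricts to $\omega$. Together with $\epsilon$, it defines a homomorphism $\psi\colon\Gc_K\to H$. This is onto, because $\omega(\Gc_v)=\Phi$ and $\epsilon$ is non-trivial. Hence $V$ is irreducible of dimension $2$, and Step 1 follows.

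\medskip
\emph{Step 2. The map $\psi$ lifts to $\rho'\colon\Gc_K\to V\rtimes H$, which sends $\Gc_v$ into $\FF_\ell\zz\rtimes\Phi$ and the inertia group at $v$ onto $\FF_\ell\zz$.}

The group $\Gc_v$ acts on $\FF_\ell\zz$ through $\omega$. There is a cocycle $c_v\colon\Gc_v\to\FF_\ell\zz$ which is non-zero on inertia. If $\ell\nmid q$, take the Kummer cocycle of a uniformizer. If $\ell\mid q$, take a ramified character of order $\ell$.

Let $K_1$ be the fixed field of $\ker\psi$. By (GW), the map $H^1(K_1,V)\to\bigoplus_{w\mid v}H^1(K_{1,w},V)$ is onto. The order of $\Gal(K_1/K)$ is prime to $\ell$, so on taking invariants we find that $H^1(K,V)\to H^1(K_v,V)$ is onto. After adjusting by a coboundary, we obtain a global cocycle $c$ restricting to $c_v$. Put $\rho'=(c,\psi)$.

\medskip
\emph{Step 3. Construction of $\chi$.}

Let $E$ be the fixed field of $\ker\rho'$. We claim that $K^\times\cap E^{\times\ell}=K^{\times\ell}$. If $\ell=\mathrm{char}\,K$, this holds because $E/K$ is separable. Otherwise, suppose that $b\in K^\times\smallsetminus K^{\times\ell}$ has an $\ell$-th root in $E$. Then $E$ contains $K(\mu_\ell,\sqrt[\ell]b)$. The Galois group of this field over $K$ has a normal Sylow $\ell$-subgroup, isomorphic to $\mu_\ell$ as a $\Gc_K$-module. That subgroup is a quotient of the Sylow $\ell$-subgroup $V\cap\rho'(\Gc_K)$ of $\Gal(E/K)$. This contradicts Step 1.

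The hypothesis of Lemma~\ref{Char} is therefore automatic for $E$. Let $S$ consist of the archimedean places and the places ramified in $E$; it contains $v$. Take $\chi_v$ unramified and non-zero, and $\chi_u=0$ at the other places of $S$. Let $\chi$ be the resulting global character, and put $\rho=(\chi,\rho')$.

The group $\rho(\Gc_v)$ lies in $\FF_\ell\times(\FF_\ell\zz\rtimes\Phi)$. It contains $\FF_\ell\zz$, which is the image of inertia, and it surjects onto the first factor. So its order is divisible by $\ell^2$, and it contains the normal Sylow subgroup $\FF_\ell\one\oplus\FF_\ell\zz$. This proves (i).

Let $u\neq v$. If $u\in S$, then $\rho(\Gc_u)\subset\ker(\pr)$. If $u\notin S$, then $\rho$ is unramified at $u$ or $\rho'(\Gc_u)=1$, and in both cases $\rho(\Gc_u)$ is cyclic. This proves (ii).
\end{proof}

\begin{prop}\label{Odd}
Let $T$ be the $K$-torus with cocharacter lattice $X$, on which $\Gc_K$ acts through $\rho$. Then $\dim T=d(\ell,v)$, and $A^1_v(T)$ surjects onto $\ZZ/\ell$.
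\end{prop}

\begin{proof}
Let $L$ be the fixed field of $\ker\rho$, so that $D_u=\rho(\Gc_u)$. View $f$ as a $K$-morphism $T\to\GG_m$, and put $\varphi_u=\chi_u\circ f\colon T(K_u)\to\FF_\ell$. By the functoriality in (TN), $\varphi_u$ is the composite
$$T(K_u)\twoheadrightarrow\widehat H^0(D_u,T(L_u))\cong H_1(D_u,X)\xrightarrow{\ \alpha_{D_u}\ }\FF_\ell.$$
Lemmas~\ref{Alpha} and~\ref{Rho} show that $\varphi_v\neq0$, and that $\varphi_u=0$ for all $u\neq v$. By reciprocity, $\varphi_v$ kills $T(K)$. It also kills $T(K_v)^1$, because $f$ maps this compact group into $\mathcal O_v^\times$ and $\chi_v$ is unramified.
\end{proof}

Theorem~\ref{ThDim} follows from Propositions~\ref{Lower}, \ref{Four} and~\ref{Odd}.

\end{document}
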